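\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\A{\mathcal A}
\def\D{\mathcal D}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\O{\mathcal O}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\p{\partial}
\def\f{{\mathbf f}}
\def\g{{\mathbf g}}
\def\t{{\mathbf t}}
\def\gL{\Lambda}
\def\n{{\mathfrak n}}
\def\z{\zeta}
\def\lan{\langle}
\def\ran{\rangle}

\title[Explicit reconstruction for complete intersections]
{Explicit reconstruction for complete intersections. \\
Primitive classes in permutation-equivariant quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Givental's explicit reconstruction describes the range $\L_X$ of the big J-function in permutation-equivariant genus-0 quantum K-theory when $K^0(X)$ is generated by line bundles. For even-dimensional complete intersections it misses the primitive classes. We give a closed $q$-hypergeometric parameterization of the whole of $\L_X$, with arbitrary primitive inputs, to any prescribed order. For the ordinary quantum K-invariants a single formula serves all orders. The result holds for every smooth complete intersection $X\subset \CC P^N$ of even dimension at least $4$, Fano or not, except the intersections of two quadrics. The primitive directions are produced by two algebraic cycles of middle dimension, and are spread over the primitive part of $K^0(X)$ by exponentiating in a Clifford algebra.
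\end{abstract}

\maketitle

\section*{Adelic characterization}

Throughout, $X\subset \CC P^N$ is a smooth complete intersection of dimension $2p\geq 4$ and multidegree $(a_1,\dots,a_r)\neq (2,2)$, where $r\geq 1$ and all $a_j\geq 2$. Put $K=K^0(X)\otimes\QQ$ (topological K-theory) and $P=\O(-1)$. Then
\[ K=K_{amb}\oplus V,\qquad K_{amb}=\QQ[P]/(1-P)^{2p+1},\]
where the Chern character identifies $V$ with the primitive cohomology. Multiplication by $P$ is the identity on $V$. We study the range $\L$ of the J-function
\[ \J(\t)=1-q+\t(q)+\sum_{\alpha,n,d}\phi_{\alpha}Q^d\,\Big\lan \frac{\phi^{\alpha}}{1-qL};\t(L),\dots,\t(L)\Big\ran^{S_n}_{0,1+n,d}\]
introduced in Givental's series \cite{Gi}, whose parts we quote by number. Part VIII parameterizes the values of $\J$ at inputs from $K_{amb}$. Our goal is to parameterize all of them.

The ground ring $\gL$ is a $\QQ$-algebra with Adams operations $\Psi^k$. It is complete with respect to a filtration by ideals $\gL_{+}=\gL_1\supset\gL_2\supset\cdots$ such that $\gL_i\gL_j\subset\gL_{i+j}$ and $\Psi^k\gL_i\subset\gL_{ki}$. The Novikov variable $Q$ lies in $\gL_{+}$, and $\Psi^kQ=Q^k$. The terms ``polynomial'', ``rational function'' and ``Laurent series'' are understood modulo each $\gL_i$.

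The input $\t$ is a Laurent polynomial with coefficients in $K\otimes\gL_{+}$, and $\J(\t)$ belongs to the space $\K$ of $K\otimes\gL$-valued rational functions of $q$. Its Laurent polynomial part is $[\J(\t)]_{+}=1-q+\t$. Thus $\L$ is a graph. Its formation commutes with homomorphisms of ground rings.

We need two facts about the analogous graph $\L^{fake}$ in fake quantum K-theory (see \cite{GiTo, GiF} and Parts VII, VIII). It lies in the space $\widehat{\K}$ of Laurent series in $q-1$. Its tangent spaces are $T_{\tau}=U_{\tau}\widehat{\K}_{+}$, $\tau\in K\otimes\gL_{+}$. Here $\widehat{\K}_{+}$ consists of power series, and $U_{\tau}=(S^{fake}_{\tau})^{-1}$ is an invertible matrix given by a universal series in $\tau$ and $Q$.

\smallskip

(F1) A series congruent to $1-q$ modulo $\gL_{+}$ lies in $\L^{fake}$ if and only if it lies in some $(1-q)T_{\tau}$. This $\tau$ is unique, and $T_{\tau}$ is the tangent space at that point.

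(F2) For $v\in K$ one has $(1-q)\p_vU_{\tau}=U_{\tau}A_v$, where $A_v$ is regular at $q=1$. The value $A_v|_{q=1}$ is the operator of multiplication by $v$ for a commutative associative product $\bullet_{\tau}$.

\smallskip

The {\em adelic characterization} (Part VII; see also Part X) says that {\em a function $\f\in\K$ congruent to $1-q$ modulo $\gL_{+}$ lies in $\L$ exactly when it passes the following tests:

(i) its expansion at $q=1$ lies in $\L^{fake}$, say in $(1-q)T_{\tau}$;

(ii) for each primitive $m$th root of unity $\z\neq 1$, the expansion of $\f(q^{1/m}/\z)$ at $q=1$ lies in the span of $\nabla_{\z}\Psi^m(T_{\tau})$ over $\gL[[q-1]]$;

(iii) its poles are confined to $0$, $\infty$ and roots of unity.}

\smallskip

In (ii) the scalars are extended to $\CC$, and $\Psi^m(q)=q^m$. The invertible operator $\nabla_{\z}$ is multiplication by a series in $q-1$ whose coefficients are characteristic classes of $T_X$, and hence lie in $K_{amb}\otimes\CC$. We need nothing else about it, and put $\nabla_1=1$.

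Let us put tests (i) and (ii) in a common form. By a {\em family} we mean a power series $\tau(c)\in K[[c,Q]]$ without constant term, in finitely many variables $c=(c_1,c_2,\dots)$. Let $\z$ be a primitive $m$th root of unity, $m\geq 1$. Near $q=1/\z$ we always use the local coordinate
\[ z=m(1-q^m).\]
Apply $\Psi^m$ to the matrix $U_{\tau(c)}$, letting it act on $K$, $q$ and $Q$, but {\em not} on $c$. Multiply by $\nabla_{\z}$ on the left, and then substitute $q^m$ for $q$. The result is a matrix Laurent series $U^{\z}(c)$ in $z$. We denote by $T^{\z}(c)$ the image under $U^{\z}(c)$ of the space of power series in $z$.

When the variables $c$ are given values in $\gL_{+}$, let $c^{(m)}$ denote the result of applying $\Psi^m$ to these values. The adelic characterization takes the following form.

\smallskip

$(*)$ {\em Let $\g\in\K$ be congruent to $1$ modulo $\gL_{+}$, pass test (iii), and lie in $T^1(c)$. Then $(1-q)\g\in\L$ if and only if $\g\in T^{\z}(c^{(m)})$ for all $\z$.}

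\medskip

{\tt Lemma 1.} {\em Let $\tau(c)$ be a family.

(a) The operators $z\p_i=z\p/\p c_i$ preserve $T^{\z}(c)$.

(b) The terms of degree $l$ in $c$ in the matrix $U^{\z}(c)^{-1}U^{\z}(0)$ have poles of order at most $l$ at $z=0$.

(c) For any $i,j$ the family has an extension $\tau(c,s)$, with $\tau(c,0)=\tau(c)$ and independent of $\z$, with the following property for every $\z$. If a series $G(c,s)$ satisfies $z\p_sG=(z\p_i)(z\p_j)G$ and $G(c,0)\in T^{\z}(c)$, then $G(c,s)\in T^{\z}(c,s)$.}

\medskip

{\tt Proof.} The passage from $U$ to $U^{\z}$ turns $1-q$ into $1-q^{m^2}=z+O(z^2)$. Hence (F2) gives $z\p_iU^{\z}=U^{\z}A_i$, where $A_i$ is regular at $z=0$, and $A_i|_{z=0}$ is obtained by applying $\Psi^m$ to the operator $\p_i\tau\,\bullet_{\tau}$. This proves (a).

The matrix $M=U^{\z}(c)^{-1}U^{\z}(0)$ satisfies $z\p_iM=-A_iM$ and $M(0)=1$. This proves (b) by induction on $l$.

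For (c), define $\tau(c,s)$ as the formal solution of $\p_s\tau=\p_i\tau\bullet_{\tau}\p_j\tau$. By associativity, $A_s\equiv A_iA_j$ modulo $z$ for every $\z$. The series $H=(U^{\z})^{-1}G$ satisfies
\[ \p_sH=z^{-1}\left[(z\p_i+A_i)(z\p_j+A_j)-A_s\right]H.\]
The operator on the right has coefficients regular at $z=0$. Since $H|_{s=0}$ is regular, so is the coefficient of each power of $s$. \qed

\medskip

Our last general tool is monodromy. The monodromy group of the family of smooth complete intersections acts trivially on $K_{amb}$. Under our assumptions it is Zariski dense in the orthogonal group $O(V)$ of the Poincar\'e pairing (\cite{De, Be}; see \cite{ABPZ}). By deformation invariance, the fake J-function and the matrix $U_{\tau}$ are therefore $O(V)$-equivariant. Since $O(V)$ commutes with $\Psi^m$ and with multiplication by $K_{amb}$, the matrices $U^{\z}(c)$ are equivariant under any subgroup for which the family $\tau(c)$ is.

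This symmetry does not reduce the description of $\L$ to a line in $V$. Already modulo $Q$, the point $(1-q)e^{\sum_k\Psi^k(t)/k(1-q^k)}$ with $t\in V\otimes\gL_{+}$ involves all the products $(\Psi^it,\Psi^jt)$, and the vectors $\Psi^kt$ are in general independent. We will instead apply the symmetry at each root of unity separately.

\section*{Two cycles and a $q$-hypergeometric series}

By deformation invariance we are free to choose the equations $F_1,\dots,F_r$ of $X$. Write $a=a_r$ and $b=a_1\cdots a_{r-1}$, and let $x_1,\dots,x_{N+1}$ be the coordinates, so that $N=2p+r$. Take $F_1,\dots,F_{r-1}$ general, and
\[ F_r=x_1x_2\,g_0+x_3\,g_3+\cdots+x_{p+2}\,g_{p+2}\]
with general forms $g_i$. Then $X$ contains two smooth $p$-dimensional subvarieties
\[ Z_i=\{x_i=x_3=\cdots=x_{p+2}=0,\ F_1=\cdots=F_{r-1}=0\},\quad i=1,2.\]
By Bertini's theorem $X$ is smooth away from $Z_1\cup Z_2$. A singular point on $Z_1$ would satisfy the $p+1$ equations $g_3=\cdots=g_{p+2}=x_2g_0=0$, which have no solution there. The same holds for $Z_2$. So $X$ is smooth.

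Let $\delta_i\in V$ be the primitive component of $\O_{Z_i}$. The ambient components of $\O_{Z_1}$ and $\O_{Z_2}$ agree, because the Hilbert polynomials do. The normal bundle of $Z_i$ has class $(p+1)\O(1)-\O(a)$, and the excess bundle of $Z_1\cap Z_2$ has class $p\,\O(1)-\O(a)$. The coefficient of $H^{k-1}$ in $(1+H)^k/(1+aH)$ is $(1-(1-a)^k)/a$. Subtracting the ambient contribution $b/a$ from the resulting intersection numbers, we find
\[ (\delta_i,\delta_i)=-\frac{b}{a}(1-a)^{p+1},\qquad (\delta_1,\delta_2)=-\frac{b}{a}(1-a)^p.\]
Thus $\delta=\delta_1-\delta_2=\O_{Z_1}-\O_{Z_2}$ and $\delta'=\delta_1+\delta_2$ are orthogonal, and
\[ (\delta,\delta)=2b(1-a)^p\neq 0,\qquad (\delta',\delta')=\frac{2b}{a}(a-2)(1-a)^p.\]
For $a=2$ the cycle $Z_1+Z_2$ is a linear section, and $\delta'=0$. In all cases we get an orthogonal decomposition
\[ K=K_0\oplus W,\qquad K_0=K_{amb}+\QQ\,\delta',\qquad \delta\in W\subset V.\]
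The subgroup $O(W)\subset O(V)$ fixes $K_0$ pointwise.

For any integer $n$ put $(x)_n=\prod_{j\leq n}(1-xq^j)/\prod_{j\leq 0}(1-xq^j)$. For $d,\mu,\nu\geq 0$ define
\[ I_{d,\mu,\nu}=\frac{(P^{a_1})_{a_1d}\cdots(P^{a_{r-1}})_{a_{r-1}d}\ (P^a)_{ad-\mu-\nu}}
{(P)_{d-\mu}\ (P)_{d-\nu}\ (P)_{d-\mu-\nu}^{\,p}\ (P)_d^{\,p+r-1}}.\]
When $\mu+\nu>ad$, this expression has the non-invertible factor $1-P^a$ in the denominator. Since $a\geq 2$, we then have $\mu>d$ or $\nu>d$, and so the numerator contains $(1-P)^{p+1}$. In this case {\em we replace}
\[ \frac{(1-P)^{p+1}}{1-P^a}\quad\text{\em by}\quad \O_{Z_1}\ \text{\em if}\ \mu>d,\quad\text{\em and by}\quad \O_{Z_2}\ \text{\em if}\ \nu>d.\]
If both inequalities hold, there is one more factor $1-P$, and the two rules agree.

Let $\A=\QQ[h_1,h_2]$, with $\Psi^kh_i=h_i^k$. Define a map $\lan\ \ran$, linear over $\gL$ and over functions of $q$, by
\[ \lan h_1^{\mu}h_2^{\nu}\ran=\sum_{d\geq 0}Q^d\,I_{d,\mu,\nu}.\]
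Thus $\lan 1\ran$ is the usual $q$-hypergeometric series of $X$.

\medskip

{\tt Proposition 1.} {\em For every $c\in\A\otimes\gL_{+}$,}
\[ (1-q)\,\Big\lan e^{\textstyle\sum_{k>0}\Psi^k(c)/k(1-q^k)}\Big\ran\in\L.\]

{\tt Proof.} We use the genus-0 wall-crossing theorem of Zhang and Zhou \cite{ZZ}, in the following case. Let a torus $G$ act on an affine variety $Y$ with local complete intersection singularities and only constant invariants. Suppose that the semistable locus $Y^{ss}$ for some character is smooth and non-empty, that it coincides with the stable locus, and that $G$ acts freely on it. For each class $\beta$ of quasimaps $\CC P^1\to[Y/G]$, let $F_{\beta}$ be the $\CC^{\times}$-fixed locus where the whole degree is concentrated in a base point at $0$. Let $I_{\beta}$ be the push-forward of $\O^{vir}_{F_{\beta}}/\lambda_{-1}(N^{vir})^{*}$ by evaluation at $\infty$. Then $(1-q)\sum_{\beta}Q^{\beta}I_{\beta}$ is a value of the permutation-equivariant J-function of $Y^{ss}/G$, where $\Psi^kQ^{\beta}=Q^{k\beta}$.

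Choose a finite list of monomials $h_1^{\mu_j}h_2^{\nu_j}$, $j=1,\dots,l$, with repetitions allowed, which contains $h_1h_2$. Introduce coordinates $w_1,\dots,w_l$, put $w^{\mu}=\prod w_j^{\mu_j}$ and $w^{\nu}=\prod w_j^{\nu_j}$, and substitute
\[ x_1=w^{\mu}x_1',\qquad x_2=w^{\nu}x_2',\qquad x_i=w^{\mu}w^{\nu}x_i'\quad(3\leq i\leq p+2),\]
with $x_i=x_i'$ for $i>p+2$. Then $F_r'=F_r/w^{\mu}w^{\nu}$ is a polynomial in $(x',w)$. Let $Y$ be given by $F_1=\cdots=F_{r-1}=F_r'=0$. Let $G=(\CC^{\times})^{1+l}$, with basic characters $e_0,\dots,e_l$, act so that $w_j$ has weight $e_j$ and every $x_i$ has weight $e_0$.

At $w=0$ the first $r-1$ equations define the product of $\CC^{p+2}$ with the cone over $Z_1\cap Z_2$, and $F_r'$ vanishes on no component of it. So this fiber of $Y\to\CC^l$ has codimension $r$. The equations are homogeneous in $x'$, and $G$ moves any $w$ arbitrarily close to $0$. By semicontinuity, all fibers have codimension $r$. Hence $Y$ is a complete intersection in which the open set $w_1\cdots w_l\neq 0$ is dense. In particular it is a variety.

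For the character $e_0+\cdots+e_l$, the stable and semistable loci are both given by $x'\neq 0$, $w_1\cdots w_l\neq 0$. The action there is free, with quotient $X$.

The class of a quasimap consists of the degree $d\geq 0$ of the $x_i$ and the degrees $n_j\geq 0$ of the $w_j$. Write its Novikov monomial as $Q^d\prod y_j^{n_j}$. Stable maps have all $n_j=0$, so the $y_j$ are simply elements of the ground ring, with $\Psi^ky_j=y_j^k$. Put $(\mu,\nu)=\sum n_j(\mu_j,\nu_j)$. The coordinates $x_i'$ have degrees
\[ d-\mu,\quad d-\nu,\quad d-\mu-\nu\ \ (p\ \text{times}),\quad d\ \ (p+r-1\ \text{times}),\]
and the equations have degrees $a_1d,\dots,a_{r-1}d$, $ad-\mu-\nu$.

The obstruction theory is $R\Gamma$ of the complex $\operatorname{Lie}G\to(\text{coordinates})\to(\text{equations})$. A line bundle of degree $n\geq 0$ contributes one fixed weight, and a line bundle of negative degree contributes none. Thus $F_{\beta}$, with its obstruction theory, is the zero locus of the equations of non-negative degree inside the subspace of $\CC P^N$ where the coordinates of negative degree vanish.

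If $\mu+\nu\leq ad$, this is the virtual intersection of $X$ with that subspace. It contributes one factor $1-P$ for each vanishing coordinate. If $\mu+\nu>ad$, it is $Z_1$, $Z_2$ or $Z_1\cap Z_2$ with its ordinary structure sheaf, in agreement with our replacement rule. The moving weights give the factors with $j\neq 0$ in the symbols $(x)_n$ which make up $I_{d,\mu,\nu}$, and the factor $1/(1)_{n_j}$ for each $w_j$. By Euler's identity
\[ \sum_{n\geq 0}\frac{x^n}{(1-q)\cdots(1-q^n)}=e^{\textstyle\sum_{k>0}x^k/k(1-q^k)},\]
we obtain the Proposition for $c=\sum_jy_jh_1^{\mu_j}h_2^{\nu_j}$.

In general it suffices to treat the $\lambda$-algebra freely generated over $\QQ[[Q]]$ by the coefficients $c_{\mu\nu}$ of $c$. Substitute for each $c_{\mu\nu}$ a sum of many variables $y_j$. Then the generators $\Psi^kc_{\mu\nu}$ become power sums, which are algebraically independent in any fixed degree. So the equation of the graph $\L$ holds universally. \qed

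\medskip

Write $c^{[m]}$ for the result of the substitution $h_i\mapsto h_i^m$. Then $\Psi^mc=(c^{(m)})^{[m]}$. We now regard the coefficients of $c\in\A$, up to any fixed degree, as the variables of a family.

\medskip

{\tt Lemma 2.} {\em There is a family $\tau(c)$, $c\in\A$, such that for all $\z$ and all $B\in\A$,}
\[ \big\lan B\,e^{c^{[m]}/z}\big\ran\in T^{\z}(c).\]

{\tt Proof.} Apply Proposition 1 with $\Psi^k$ annihilating the coefficients of $c$ for all $k>1$. By test (i) and (F1), $\lan e^{c/(1-q)}\ran\in T_{\tau(c)}$ for a unique series $\tau(c)$. By uniqueness, these series are compatible when the bound on the degree of $c$ is raised. Differentiating in $c$ and using Lemma 1(a), we get the case $m=1$.

Let $m>1$. Take independent generic polynomials $c_k\in\A$, one for each divisor $k$ of $m$. Put $c_k^{(l)}=c_{kl}$, with the convention that $c_{kl}=0$ if $kl\nmid m$. Proposition 1, applied to $c_1$, shows that $(1-q)\g\in\L$, where
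\[ \g=\Big\lan e^{\textstyle\sum_{k|m}c_k^{[k]}/k(1-q^k)}\Big\ran.\]
Near $q=1$ the exponent is $C/(1-q)$ plus regular terms, where $C=\sum_{k|m}c_k^{[k]}/k^2$. Hence $\g\in T^1(C)$ by the case $m=1$. Since $C^{(m)}=c_m$, criterion $(*)$ gives $\g\in T^{\z}(c_m)$.

The space $T^{\z}(c_m)$ does not depend on the other $c_k$. Set $c_k=0$ for $1<k<m$, and take Taylor coefficients in $c_1$. As $1-q$ is invertible near $1/\z$, this gives the Lemma for every monomial $B$. \qed

\section*{Clifford exponentials}

Split $\A=\A^{+}\oplus\A^{-}$ into symmetric and antisymmetric polynomials. Then $\A^{-}=\eta\,\A^{+}$, where $\eta=h_1-h_2$. Exchanging $\mu$ and $\nu$ in $I_{d,\mu,\nu}$ exchanges $\delta_1$ and $\delta_2$ and changes nothing else. Therefore $\lan B\ran$ takes values in $K_0$ for $B\in\A^{+}$. For $B\in\A^{-}$ we have $\lan B\ran=\lan B\ran_{\delta}\,\delta$, where $\lan B\ran_{\delta}$ is a scalar series.

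Let $Cl(W)$ be the Clifford algebra with the relations $v^2=(v,v)/(\delta,\delta)$, $v\in W$, and put
\[ \A_W=\A^{+}\oplus(\A^{-}\otimes W)\ \subset\ \A\otimes Cl(W).\]
This subspace is closed under taking powers. In particular, for $\Theta=\Theta_{+}+\Theta_{-}$ in it,
\[ e^{\Theta}=e^{\Theta_{+}}\left(\cosh|\Theta_{-}|+\frac{\sinh|\Theta_{-}|}{|\Theta_{-}|}\,\Theta_{-}\right),\qquad |\Theta_{-}|^2=\frac{(\Theta_{-},\Theta_{-})}{(\delta,\delta)}.\]
Since $\delta^2=1$ in $Cl(W)$, we may identify $\A$ with the subalgebra $\A^{+}\oplus(\A^{-}\otimes\delta)$. We extend the bracket to $\A_W$ by
\[ \lan B\otimes v\ran=\lan B\ran_{\delta}\,v,\qquad B\in\A^{-},\ v\in W.\]
The extension is $O(W)$-equivariant. On $\A_W$, the operations $\Psi^k$ and $[k]$ act trivially on the factor $W$.

\medskip

{\tt Proposition 2.} {\em For $c\in\A_W$ of any bounded degree there is a family $\tau(c)$, which agrees with that of Lemma 2 on $\A^{+}$, such that for all $\z$ and all $B\in\A^{+}$,}
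\[ \big\lan B\,e^{c^{[m]}/z}\big\ran\in T^{\z}(c).\]

{\tt Proof.} First let $c=c_{+}+\eta\otimes v$, with $c_{+}\in\A^{+}$ and $v\in W$. Over $\CC$, the $O(W)$-orbit of the line through $\delta$ contains all non-isotropic vectors. Hence {\em an equivariant power series in $v$ which vanishes on this line is zero.} We use this observation twice.

Substitute $(1-q)\lan e^{c/(1-q)}\ran$ into the equation of the graph $\L^{fake}$. The result is equivariant, and it vanishes on the line by Lemma 2. So it vanishes identically. By (F1), $\lan e^{c/(1-q)}\ran\in T_{\tau(c)}$ for a unique $\tau(c)$. Uniqueness implies that $\tau(c)$ is equivariant, and that on the line it agrees with the family of Lemma 2.

Next, for any $\z$ and $B$, the polar part of $U^{\z}(c)^{-1}\lan Be^{c^{[m]}/z}\ran$ at $z=0$ is equivariant. It too vanishes on the line by Lemma 2. This proves the Proposition for $c$ of the above form.

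The remaining directions in $\A_W$ have a basis of the form $E\eta\otimes v$, with $E\in\A^{+}$ and $v\in W$. We add them one at a time. Let $s$ be the coordinate along the new direction, and let $G=\lan Be^{c^{[m]}/z}\ran$. Since $E$ is central, $z\p_E$ acts on the exponential as multiplication by $E^{[m]}$. For the same reason, the derivative of the exponential along $E\eta\otimes v$ is $E^{[m]}$ times its derivative along $\eta\otimes v$. Thus
\[ z\p_sG=(z\p_E)(z\p_{\eta\otimes v})\,G.\]
Lemma 1(c) provides one extension of the family which serves all $\z$ and $B$. \qed

\medskip

{\tt Corollary.} {\em Let $c(z)\in\A_W\otimes\gL_{+}[[z]]$ and $B(z)\in\A^{+}\otimes\gL[[z]]$. Then
\[ \big\lan B(z)\,e^{c(z)^{[m]}/z}\big\ran\in T^{\z}(c(0)).\]
If $c(z)\in\A^{+}\otimes\gL_{+}[[z]]$, the same holds for all $B(z)\in\A_W\otimes\gL[[z]]$.}

\medskip

{\tt Proof.} The difference $c(z)-c(0)$ is divisible by $z$. So the first claim follows from Proposition 2, Taylor's formula and Lemma 1(a).

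For $c\in\A^{+}$ the space $T^{\z}(c)$ is $O(W)$-invariant. By Lemma 2 it contains $\lan (B\otimes\delta)\,e^{c^{[m]}/z}\ran$ for $B\in\A^{-}$. The orbit of $\delta$ spans $W$, which gives the second claim. \qed

\medskip

The Corollary controls the $W$-valued part of an exponent near $1/\z$ only when this part is a polynomial in $h_1^m,h_2^m$. We arrange for all other terms to vanish there to high order. Fix an integer $R\geq 1$, and put
\[ \chi(q)=\prod_{l=1}^R(1+q+\cdots+q^{l-1})^R.\]
The zeros of $\chi$ are the roots of unity of orders $2,\dots,R$, each of multiplicity at least $R$.

To include the ambient directions, adjoin a central variable $u$ with $\Psi^ku=u^k$. Inside the bracket it is to be replaced by $Pq^d$ in the $d$th term of the sum. Let $\D_R$ be the $\QQ[q,q^{-1}]$-module spanned by
\[ 1,u,\dots,u^{2p},\qquad h_1+h_2,\qquad \chi(q^j)(h_1^j-h_2^j)\otimes v\quad(1\leq j\leq R,\ v\in W).\]
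For an expression $D$ with coefficients in $\gL_{+}$, define
\[ \f_D=(1-q)\,\Big\lan e^{\textstyle\sum_{k>0}\Psi^k(D)/k(1-q^k)}\Big\ran.\]

{\tt Theorem 1.} {\em For every $D\in\D_R\otimes\gL_{+}$, the series $\f_D$ lies in $\L$ modulo $\gL_{R+1}$.}

\medskip

{\tt Proof.} It suffices to work over $\gL'[[Q]]$, where $\gL'$ is the $\lambda$-algebra freely generated by the coefficients of $D$, taken modulo weight greater than $R$. (Here $\Psi^k$ of a generator has weight $k$.) The augmentation ideal $\n\subset\gL'$ satisfies $\n^{R+1}=0$, and $\Psi^k\n=0$ for $k>R$.

Let $\epsilon(q,u)$ be the part of $D$ spanned by the powers of $u$. Its effect is to multiply the coefficient of $Q^d$ by the value at $u=Pq^d$ of $e^{\sum_k\Psi^k(\epsilon)/k(1-q^k)}$. This operator preserves $\L$ by Theorem 1 of Part VIII, because the coefficients of $\epsilon$ do not depend on $Q$. So we may assume $\epsilon=0$.

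Put
\[ \Theta=\sum_{k=1}^R\frac{\Psi^k(D)}{k(1-q^k)},\qquad c=\sum_{l=1}^R\frac{\Psi^l(D|_{q=1})}{l^2}\ \in\ \A_W\otimes\n.\]
The function $\g=\lan e^{\Theta}\ran$ passes test (iii), since $P$ is unipotent. By $(*)$ it remains to show that $\g\in T^{\z}(c^{(m)})$ for every $\z$, including $\z=1$.

If $m>R$, then $\Theta$ is regular at $1/\z$ and $c^{(m)}=0$. The second claim of the Corollary applies.

Let $m\leq R$. Split $\Theta=\Theta_1+\Theta_2+\Theta_3$ as follows. The part $\Theta_1$ consists of the terms involving $h_1^k+h_2^k$ with $m\mid k$, or $h_1^{jk}-h_2^{jk}$ with $m\mid jk$. The part $\Theta_2$ consists of the other terms of the first kind, and $\Theta_3$ of the other terms of the second kind.

The poles of $\Theta$ at $1/\z$ come from $k=ml$, and $ml(1-q^{ml})=l^2z+O(z^2)$. So the polar part of $\Theta$ is $\Psi^m(c)/z$, and
\[ \Theta_1=c(z)^{[m]}/z,\quad\text{where $c(z)$ is regular and}\quad c(0)=c^{(m)}.\]
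The part $\Theta_2$ is regular and $\A^{+}$-valued. By the Corollary,
\[ \lan e^{\Theta_1+\Theta_2}\ran\in T^{\z}(c^{(m)}).\]

If $m\nmid jk$, then $\z^{jk}$ has order between $2$ and $R$, and also $m\nmid k$. Because of the factors $\chi(q^{jk})$, the part $\Theta_3$ is therefore divisible by $z^R$. It follows that
\[ \Theta^i-(\Theta_1+\Theta_2)^i\ \in\ z^{R-i+1}\,\A_W\otimes\n^i[[z]].\]
By the second claim of the Corollary, the bracket of this difference lies in $z^{R-i+1}\n^i\,T^{\z}(0)$.

Apply $U^{\z}(c^{(m)})^{-1}$ to this bracket. The terms of degree $l$ in $c^{(m)}$ survive only if $i+l\leq R$. By Lemma 1(b) they lower the order in $z$ by at most $l$. So the result is regular, and the bracket lies in $T^{\z}(c^{(m)})$. Summing over $i$ with the weights $1/i!$, we conclude that $\g\in T^{\z}(c^{(m)})$. \qed

\section*{Examples}

{\tt Example 1: $d=0$.} Let $\lan\ \ran_0$ denote the bracket modulo $Q$. From the definition,
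\[ \lan u^i\ran_0=P^i,\qquad \lan h_1^j\ran_0=\O_{Z_1}\prod_{l=1}^{j-1}\frac{(1-Pq^{-l})^{p+1}}{1-P^aq^{-l}}\quad(j\geq 1),\]
and similarly for $h_2$. Since $P\delta=\delta$, we get
\[ \lan h_1+h_2\ran_0=\O_{Z_1}+\O_{Z_2},\qquad \lan h_1^j-h_2^j\ran_0=\delta\,\prod_{l=1}^{j-1}(1-q^{-l})^p.\]

The Laurent polynomials $\chi(q^j)\prod_{l=1}^{j-1}(1-q^{-l})^p$, $j=1,\dots,R$, have no common zero. Indeed, the first one vanishes only at roots of unity of some order $j\leq R$, and there the $j$th one does not. So they generate the unit ideal, and {\em the map $\lan\ \ran_0:\D_R\to K[q,q^{-1}]$ is surjective.}

\medskip

{\tt Example 2: the cubic fourfold.} Here $a=3$, $p=2$ and $(\delta,\delta)=8$. As a check, which is not used in the proofs, we extract the degree-one invariant with four insertions of $\delta$ from the series $\lan e^{y\eta/(1-q)}\ran$.

For dimension reasons this invariant equals the cohomological one. We therefore keep only leading terms, replacing $1-P^iq^j$ by $iH+jz$. Let $U_{\tau}$ and $\star$ now denote the fundamental solution and the product of quantum cohomology. Put $I=\lan 1\ran$ and $s=H+zQ\p_Q$. The recursion between the coefficients of $I$ gives
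\begin{gather*}
\lan\eta\ran=\delta,\qquad \lan\eta^3\ran=4z^4\delta,\\
\lan\eta^2\ran=z^2\delta'+\tfrac23\left(4s^4+zs^3+z^2s^2-108\,Qs-36\,Qz\right)I.
\end{gather*}
The first identity shows that $U_0\delta=\delta$ and $H\star\delta=0$.

Write $\lan e^{y\eta/z}\ran=U_{\tau}G$, with $G$ regular and $\tau=y\delta+y^2\tau_2+\cdots$. Then $2\tau_2$ is the coefficient of $z$ in $U_0^{-1}\lan\eta^2\ran$. On a cubic fourfold, $U_0^{-1}s^3I=H^{\star 3}=H^3+6Q$, and hence $U_0^{-1}s^4I=H^{\star 4}+6Qz$. This gives
\[ \tau_2=\tfrac13\,(H^{\star 3}-12Q),\qquad \delta\star\tau_2=-4Q\,\delta.\]
The coefficient of $y^3z^{-2}$ in $U_0^{-1}\lan e^{y\eta/z}\ran$ is zero. On the other hand it equals $\delta\star\tau_2+\frac16\,\p_{\delta}(\delta\star\delta)$. Pairing with $\delta$, we obtain
\[ \lan\delta,\delta,\delta,\delta\ran_{0,4,1}=24\,(\delta,\delta)=192=3\,(\delta,\delta)^2.\]
This agrees with the Fujiki relation on the variety of lines, whose Beauville--Bogomolov form restricts to minus the intersection form on $V$ \cite{BD}.

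\section*{Reconstruction theorems}

{\tt Theorem 2} (explicit reconstruction). {\em Let $X\subset\CC P^N$ be a smooth complete intersection of dimension $2p\geq 4$, other than an intersection of two quadrics, and let $R\geq 1$. Modulo $\gL_{R+1}$, the whole range $\L$ of the permutation-equivariant J-function of $X$ consists of the series
\[ \f_D=(1-q)\,\Big\lan e^{\textstyle\sum_{k>0}\Psi^k(D)/k(1-q^k)}\Big\ran,\]
\[ D=\sum_{i=0}^{2p}\epsilon_i(q)\,u^i+\sigma(q)\,(h_1+h_2)+\sum_{j=1}^R\chi(q^j)\,(h_1^j-h_2^j)\otimes t_j(q),\]
where $\epsilon_i,\sigma\in\gL_{+}[q,q^{-1}]$ and $t_j\in W\otimes\gL_{+}[q,q^{-1}]$ are arbitrary.}

\medskip

{\tt Proof.} These series lie in $\L$ by Theorem 1. Since $\L$ is a graph, it remains to solve the equation $[\f_D]_{+}=1-q+\t$ modulo $\gL_{R+1}$ for a given input $\t$. Modulo $\gL_1$ it is solved by $D=0$.

Suppose it is solved modulo $\gL_i$. Adding $D'\in\D_R\otimes\gL_i$ to $D$ changes $\f_D$ by $\lan D'\ran_0$ modulo $\gL_{i+1}$. Indeed, $Q$ and the coefficients of $D$ lie in $\gL_1$, and $\Psi^k\gL_i\subset\gL_{i+1}$ for $k>1$. By Example 1 we can choose $D'$ so that $\lan D'\ran_0$ cancels the error. After $R$ steps the equation is solved. \qed

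\medskip

Any given correlator is visible modulo some $\gL_{R+1}$ when $\gL$ is the free $\lambda$-algebra on the coefficients of $\t$. So Theorem 2 computes all of them.

For non-permutable primitive inputs, neither $R$ nor $\chi$ is needed. Let $\mathfrak a\subset\gL_{+}$ be the ideal of elements annihilated by all $\Psi^k$ with $k>1$. In the trace of a permutation, a cycle of length $k$ applies $\Psi^k$ to the coefficients of the input. Hence inputs with coefficients in $\mathfrak a$ play the role of the non-permutable inputs of Part VII. When the whole input is of this kind, $\J$ is the J-function of ordinary quantum K-theory \cite{Lee}.

\medskip

{\tt Theorem 3.} {\em Let $X$ be as in Theorem 2, let $D_{+}=\sum_i\epsilon_iu^i+\sigma(h_1+h_2)$ be as there, and let $t\in W\otimes\mathfrak a[q,q^{-1}]$. Put $|t|^2=(t,t)/(\delta,\delta)$. Then
\[ (1-q)\,\Big\lan e^{\textstyle\sum_{k>0}\frac{\Psi^k(D_{+})}{k(1-q^k)}}
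\Big(\cosh\frac{|t|\,\eta}{1-q}+\frac{1}{|t|}\sinh\frac{|t|\,\eta}{1-q}\otimes t\Big)\Big\ran\]
lies in $\L$. Every value $\J(\t)$ for which the $W$-component of $\t$ has coefficients in $\mathfrak a$ is of this form. In particular, so is every value of the J-function of ordinary quantum K-theory of $X$.}

\medskip

{\tt Proof.} The series is $\f_D$ with $D=D_{+}+\eta\otimes t$. We argue as in Theorem 1, over the universal ring in which the coefficients of $t$ are annihilated by $\Psi^k$, $k>1$, and modulo an arbitrary step of its filtration. As before we may assume that all $\epsilon_i=0$, and we define $\Theta$ and $c$ by the same formulas.

At $q=1$ the exponent $\Theta$ has a simple pole, and the first claim of the Corollary gives $\lan e^{\Theta}\ran\in T^1(c)$. At a root of unity of order $m>1$, the $W$-valued part $\eta\otimes t/(1-q)$ is regular. The polar part $\Psi^m(c)/z$ is $\A^{+}$-valued. So the second claim gives $\lan e^{\Theta}\ran\in T^{\z}(c^{(m)})$, and $\f_D\in\L$ by $(*)$.

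Since $\lan\eta\otimes t\ran_0=t$, the successive approximation in the proof of Theorem 2 applies. The $W$-component of $\f_D$ has coefficients in $\mathfrak a$. Hence so does each correction to $t$, and the process converges. \qed

\medskip

{\tt Remarks.} The series $\lan 1\ran$ and its role in the quantum K-theory of complete intersections come from \cite{GiTo} and Part V. The ambient case of Theorems 2 and 3 is the explicit reconstruction of Part VIII. Lemma 1 is a form of the argument used there, and earlier in \cite{CGi}, to show that flows of differential operators preserve an overruled cone.

In quantum cohomology, invariants with two primitive insertions were studied by Beauville \cite{BeQ}. Hu \cite{Hu} used monodromy to reduce the genus-0 potential to a function of the ambient variables and the square of the primitive one, and studied it by means of the WDVV equations. The first step of our Proposition 2 is the same use of monodromy. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} gave an algorithm, based on degeneration and nodal relative invariants, for all cohomological invariants of complete intersections. Combined with the adelic characterization, it determines the K-theoretic invariants recursively. Theorems 2 and 3 replace both recursions in genus $0$ by an explicit series followed by the inversion of a mirror map.

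The idea of enlarging a GIT presentation to obtain more parameters in the I-function is taken from orbifold theory. It appears in the extended I-functions of \cite{CCIT}, in \cite{SW}, and in the work of Janda, Sultani and Zhou \cite{JSZ}, who reach non-ambient classes in twisted sectors this way; see also \cite{Wa}. Proposition 1 applies that idea to cycles of middle dimension. By itself it reaches only algebraic classes, while $V$ is in general not spanned by algebraic classes on any member of the family. The passage to all of $V$, with independent vectors $\Psi^kt$, is the purpose of the Clifford exponential and of the polynomial $\chi$.

For a complete intersection of odd dimension at least $3$, the ring $K^0(X)\otimes\QQ$ is generated by $P$, and Part VIII applies. Thus the genus-0 theory with inputs in $K^0(X)$, whether permutation-equivariant, ordinary or mixed, is now explicit for all smooth complete intersections in $\CC P^N$ of dimension at least $3$, with one exception. The exception is the even-dimensional intersections of two quadrics. Their monodromy group is finite, and our argument does not apply to them. We have also not treated inputs from $K^1(X)$, or ambient spaces other than $\CC P^N$.

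\end{document}
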